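# Phase Transition in Asymmetrical Superfluids with Equal Fermi Surfaces: The Critical Mass Ratio $7+4\sqrt3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the mean-field pairing transition of two fermion species with unequal masses and equal Fermi surfaces, at arbitrary scattering length. We obtain each Matsubara term of the Fulde–Ferrell thermodynamic potential in closed form, for any gap and pair momentum. For mass ratios up to $7+4\sqrt3\approx13.93$, we prove at every coupling that the uniform state lies below all Fulde–Ferrell states, sets in continuously, and is stable against static fluctuations of every wavelength. The threshold is sharp. Above it, matching the Fermi surfaces does not prevent finite-momentum pairing. At weak coupling the usual critical temperature is preempted once the mass ratio is of order $e^{\pi/k_F|a_s|}$.

---

A mismatch between two Fermi surfaces can make the superfluid transition first order [1], or give the pairs a finite momentum, as in the Fulde–Ferrell (FF) and Larkin–Ovchinnikov states [2]. It is natural to expect neither effect when the surfaces coincide, $m_a\mu_a=m_b\mu_b$. For this case Caldas, Morais and Mota [3] assumed a continuous transition to a uniform state and found, at weak coupling,

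$$T_c=2\sigma\frac{e^\gamma}{\pi}\Delta_0,\qquad \sigma=\frac{\sqrt{m_am_b}}{m_a+m_b},\tag{1}$$

where $\Delta_0$ is the zero-temperature gap parameter. Temperature, however, smears the two Fermi surfaces by different amounts. *For which masses does matching them guarantee a continuous transition to a uniform superfluid?*

Baranov, Lobo and Shlyapnikov [4] added medium corrections to the weak-coupling result, and strong-coupling calculations of $T_c$ followed [5]. Stability criteria, tricritical points and Lifshitz points of mass-imbalanced mixtures have been studied mostly numerically [6–9], with analytical results at zero temperature [10]. The closest works are those of Baarsma, Gubbels and Stoof [8], who evaluate the Landau coefficients, and of Roscher, Braun and Drut [9], who minimize the FF potential numerically at unitarity. Rigorous results on translation invariance [11] and on the order of the transition [12] concern equal masses. To our knowledge the question above has not been answered.

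In this paper we show that, in mean-field theory, the answer is

$$\sigma\ge\tfrac14,\qquad\text{that is,}\qquad m_b/m_a\le7+4\sqrt3\quad(m_b\ge m_a).\tag{2}$$

Under this condition, for every scattering length and every $T>0$:

1. The thermodynamic potential increases strictly with the pair momentum, at any nonzero gap.
2. The uniform potential is strictly convex in $\Delta^2$. There is one transition, it is continuous, and $T_c$ obeys Eq. (20), which extends Eq. (1) to all couplings.
3. The uniform minimizer is stable against small static phase and amplitude fluctuations of every nonzero wave vector.

For every larger mass ratio, statements 1 and 2 fail at sufficiently strong coupling. We also locate the breakdown at weak coupling, and extend statement 1 to an explicit range of mismatched Fermi surfaces.

### 1. The Model

We take two species in three dimensions, with dispersions $\xi_j=k^2/2m_j-\mu_j$, fixed chemical potentials, and a contact attraction $-g\,\psi_a^\dagger\psi_b^\dagger\psi_b\psi_a$. We set $\hbar=k_B=1$ and write $\int_k=\int d^3k/(2\pi)^3$. The scattering length $a_s$ is defined by

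$$\frac1g=-\frac{M}{2\pi a_s}+\int_k\frac{2M}{k^2},\qquad M=\frac{m_am_b}{m_a+m_b}.$$

Let $R=m_b/m_a\ge1$ and $r=(R-1)/(R+1)$. Since $4\sigma^2=1-r^2$, condition (2) reads $r\le\sqrt3/2$.

For a pair field $\Delta e^{i\mathbf q\cdot\mathbf x}$, the mean-field potential per volume, measured from the normal state, is

$$\Omega(\Delta,q)=\frac{\Delta^2}{g}-T\sum_{n\in\mathbb Z}\int_k\ln\Big(1+\frac{D}{AB}\Big),\qquad D=4m_am_b\Delta^2.\tag{3}$$

Here $\omega_n=(2n+1)\pi T$ and

$$A=2m_a[\xi_a(\mathbf k+\mathbf q/2)-i\omega_n],\qquad B=2m_b[\xi_b(\mathbf k-\mathbf q/2)+i\omega_n].$$

The imaginary parts of $A$ and $B$ have opposite signs, so $AB\notin(-\infty,0]$. Hence $AB+D\neq0$, and the principal logarithm is well defined.

To remove the cutoff, we separate the term $D/AB$ at $q=0$ and sum it over frequencies. After symmetrization in $\mathbf k\to-\mathbf k$, the remainder is $O((k^4+\omega_n^2)^{-3/2})$ and converges absolutely. Negative frequencies give complex conjugates, so

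$$\Omega=\alpha(T)\Delta^2-\frac{T}{2\pi}\sum_{n\ge0}\mathrm{Re}\,[L(D,q)-D\,\partial_DL(0,0)],\tag{4}$$

$$L(D,q)=4\pi\int_k\ln\Big(1+\frac D{AB}\Big),\qquad \alpha(T)=\frac1g-\int_k\frac{1-f(\xi_a)-f(\xi_b)}{\xi_a+\xi_b},$$

where $f$ is the Fermi function.

### 2. The Thermodynamic Potential in Closed Form

Fix $n\ge0$ and define

$$w=(m_a+m_b)\omega_n,\qquad \nu=m_a\mu_a+m_b\mu_b,\qquad \epsilon=m_a\mu_a-m_b\mu_b,$$

together with $\zeta=\nu-irw$ and $\tilde w=w-i\epsilon$. With $\mathbf q$ along the $z$ axis,

$$AB+D=(k^2+q^2/4-\zeta)^2+(\tilde w+ik_zq)^2+D.$$

The transverse momentum enters only through $\nu-k_\perp^2$. Therefore

$$L=\int_{-\infty}^{\nu}d\nu'\int\frac{dk_z}{2\pi}\,\ln\frac{P_D(k_z)}{P_0(k_z)}\bigg|_{\nu\to\nu'},\tag{5}$$

where

$$P_D(k)=k^4-(q^2/2+2\zeta)k^2+2i\tilde wqk+(q^2/4-\zeta)^2+\tilde w^2+D.$$

This quartic has no real root. At $D=0$ each of $A$ and $B$ has one root in the upper half plane, so $P_D$ has two there for all $D\ge0$. Call their sum $iK$. Then $\mathrm{Re}\,K>0$, and

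$$iK=\frac1{2\pi i}\oint \frac{kP_D'}{P_D}\,dk$$

depends smoothly on all parameters. Differentiating and integrating by parts gives $\partial_DK=\int dk/(2\pi P_D)$. The inner integral in Eq. (5) is thus $K(D)-K(0)$.

The four roots sum to zero, so $P_D=(k^2-iKk+c_+)(k^2+iKk+c_-)$. Comparing coefficients,

$$c_++c_-=-(K^2+q^2/2+2\zeta),\qquad c_+-c_-=2\tilde wq/K,$$

$$c_+c_-=(q^2/4-\zeta)^2+\tilde w^2+D.$$

Eliminating $c_\pm$ gives $(K^2+q^2)(K^2+4\zeta-4\tilde w^2/K^2)=4D$. This is a cubic equation for $K^2$, which we write as

$$\zeta=\frac{\tilde w^2}{K^2}-\frac{K^2}{4}+\frac{D}{K^2+q^2}.\tag{6}$$

Equation (6) is the stationarity condition $\partial_KW=0$ for

$$W(K,D)=\zeta K+\frac{K^3}{12}+\frac{\tilde w^2}{K}+D\,I(K,q),\qquad I(K,q)=\frac1q\int_0^q\frac{K\,dy}{K^2+y^2}=\frac1q\arctan\frac qK .$$

By stationarity, the difference $W(K(D),D)-W(K(0),0)$ has $\nu$-derivative $K(D)-K(0)$. For the same reason it equals $\int_0^DI(K(D'),q)\,dD'$. This tends to zero as $\nu\to-\infty$, because the roots grow as $\pm i\sqrt{|\nu|}$ and $|I|\le1/\mathrm{Re}\,K$. Comparison with Eq. (5) gives the closed form

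$$\boxed{L(D,q)=W(K(D),D)-W(K(0),0).}\tag{7}$$

It holds for any masses, chemical potentials, gap and pair momentum. Its derivatives are

$$\partial_DL=I(K,q),\qquad \partial_q\mathrm{Re}\,L=\frac Dq\Big[\ell_K(q)-\frac1q\int_0^q\ell_K(y)\,dy\Big],\tag{8}$$

where $\ell_K(y)=\mathrm{Re}\,[K/(K^2+y^2)]$.

Write $K=\sqrt\rho\,e^{i\phi/2}$ with $|\phi|<\pi$. Then $\ell_K(0)>0$ and

$$\frac{\ell_K(y)}{\ell_K(0)}=\frac{1+x}{1+2x\cos\phi+x^2},\qquad x=\frac{y^2}{\rho}.\tag{9}$$

The $x$-derivative has the sign of $1-2\cos\phi-2x-x^2$. Hence $\ell_K$ decreases strictly on $y>0$ if and only if $|\phi|\le\pi/3$. Since $\ell_K$ is a sum of two Lorentzians, this is an instance of Sparrow's resolution criterion [13]. From Eq. (8),

$$|\phi|\le\pi/3\quad\Longrightarrow\quad\partial_q\mathrm{Re}\,L<0\qquad(D,q>0).\tag{10}$$

### 3. Equal Fermi Surfaces with Mass Ratio up to $7+4\sqrt3$

We now set $\epsilon=0$ and $\nu=k_F^2>0$.

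*Pair momentum.* The imaginary part of Eq. (6) is

$$rw=\sin\phi\,\Big[\frac{w^2}{\rho}+\frac\rho4+\frac{D\rho}{|K^2+q^2|^2}\Big].\tag{11}$$

The bracket is at least $w$, so $0\le\sin\phi\le r<1$. At $r=0$ we have $\phi=0$. As $r$ increases with $\nu,w,D,q$ fixed, $\phi$ varies continuously and cannot reach $\pi/2$. Thus, for every mass ratio,

$$0\le\phi\le\arcsin r.\tag{12}$$

If $r\le\sqrt3/2$, Eq. (10) applies to every term of Eq. (4). So $\Omega(\Delta,q)$ increases strictly with $q$ for every $\Delta\ne0$. This proves statement 1.

*Order of the transition.* At $q=0$, Eq. (6) becomes $\zeta=w_D^2/K^2-K^2/4$, with $w_D^2=w^2+D$. Its real and imaginary parts are

$$k_F^2=\cos\phi\,\Big(\frac{w_D^2}\rho-\frac\rho4\Big),\qquad rw=\sin\phi\,\Big(\frac{w_D^2}\rho+\frac\rho4\Big).\tag{13}$$

In particular $\rho<2w_D$. Differentiating Eq. (6) and using $\partial_DL=1/K$, we find

$$\partial_D^2L=-\frac{2}{K(K^4+4w_D^2)}.\tag{14}$$

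Since $|K^4|<4w_D^2$, the argument of $K^4+4w_D^2$ lies in $[0,\phi]$, and is less than $\phi$ when $\phi>0$. For $\phi\le\pi/3$ the denominator therefore has its argument in $[0,\pi/2)$. Each $\mathrm{Re}\,L$ is strictly concave in $D$, so $\Omega(\Delta,0)$ is strictly convex in $\Delta^2$.

Its slope has the usual form

$$\frac{\partial\Omega}{\partial\Delta^2}=\frac1g-\int_k\frac{1-f(E+r\xi)-f(E-r\xi)}{2E},\tag{15}$$

with $\xi=(k^2-k_F^2)/4M$ and $E=\sqrt{\xi^2+\Delta^2}$. The slope tends to $+\infty$ with $\Delta$. At $\Delta=0$ it equals $\alpha(T)$, which has positive derivative and runs from $-\infty$ to $+\infty$ as $T$ increases.

Let $T_c$ be the unique zero of $\alpha$. The minimizer is $\Delta=0$ for $T\ge T_c$ and a unique $\Delta>0$ for $T<T_c$. By the implicit function theorem, $\Delta^2$ vanishes linearly at $T_c$. This proves statement 2.

*Fluctuations.* Replace $\Delta$ by $\Delta+\delta_1(\mathbf x)+i\delta_2(\mathbf x)$. After each fermion field is rescaled by $\sqrt{2m_j}$, the unperturbed inverse Nambu propagator is $(k^2-\zeta)\tau_3+\sqrt D\,\tau_1-iw$. Its inverse is

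$$G=\frac{G_++G_-}{2}\,\tau_3+\frac{G_+-G_-}{2iw_D}\,(\sqrt D\,\tau_1+iw),\qquad G_\pm(\mathbf x)=\frac{e^{-p_\pm|\mathbf x|}}{4\pi|\mathbf x|}.$$

Here $p_\pm^2=-\zeta\mp iw_D$ and $\mathrm{Re}\,p_\pm>0$, so that $K=p_++p_-$.

The second variation of the fermion determinant has the kernels $-\frac12\mathrm{tr}[G(\mathbf x)\tau_iG(-\mathbf x)\tau_j]$. The mixed kernel vanishes. With $\theta=D/w_D^2$, the amplitude and phase kernels are respectively

$$(1-\theta)G_+G_-+\tfrac\theta2(G_+^2+G_-^2)\qquad\text{and}\qquad G_+G_-.$$

The Fourier transform of $e^{-z|\mathbf x|}/(4\pi|\mathbf x|)^2$ is $I(z,q)/4\pi$. The coefficient of $|\delta_j(\mathbf q)|^2$ in the potential is therefore

$$\Gamma_j(q)=\frac{\partial\Omega}{\partial\Delta^2}+\frac{2m_am_bT}{\pi q}\sum_{n\ge0}\int_0^q[\ell_K(0)-\Lambda_j(y)]\,dy,\tag{16}$$

where

$$\Lambda_1=(1-\theta)\ell_K+\tfrac\theta2(\ell_{2p_+}+\ell_{2p_-}),\qquad\Lambda_2=\ell_K.$$

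The first term of Eq. (16) is nonnegative at the minimizer. Equations (9) and (12) give $\Lambda_2(y)<\ell_K(0)$ for $y>0$. In Appendix A we prove that also

$$\Lambda_1(y)<\ell_K(0)\qquad(y>0,\ r\le\sqrt3/2).\tag{17}$$

Both $\Gamma_j(q)$ are thus positive for $q>0$, which proves statement 3.

*The critical temperature.* The linearized gap equation thus locates the transition at every coupling. At $T=0$ both energies $E\pm r\xi$ are positive, so the Fermi functions drop out of Eq. (15). With $\bar\mu=(\mu_a+\mu_b)/2$, we obtain the standard equations (see [4])

$$-\frac{\pi}{2k_Fa_s}=\frac12F\Big(\frac{T_c}{\mu_a}\Big)+\frac12F\Big(\frac{T_c}{\mu_b}\Big)=F_0\Big(\frac{\Delta_0}{\bar\mu}\Big),\tag{18}$$

$$F(t)=\int_0^\infty\Big[\frac{x^2}{x^2-1}\tanh\frac{x^2-1}{2t}-1\Big]dx,\qquad F_0(\delta)=\int_0^\infty\Big[\frac{x^2}{\sqrt{(x^2-1)^2+\delta^2}}-1\Big]dx.$$

Define $\Phi$ and $\Phi_0$ by

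$$F(t)=\ln\frac{8e^{\gamma-2}}{\pi t}+\Phi(t),\qquad F_0(\delta)=\ln\frac{8e^{-2}}{\delta}+\Phi_0(\delta).\tag{19}$$

Both are known to vanish as their arguments tend to zero [4,14]. Since $\sqrt{\mu_a\mu_b}=2\sigma\bar\mu$, Eq. (18) gives

$$\frac{T_c}{\Delta_0}=2\sigma\frac{e^\gamma}{\pi}\exp\Big[\tfrac12\Phi\Big(\frac{T_c}{\mu_a}\Big)+\tfrac12\Phi\Big(\frac{T_c}{\mu_b}\Big)-\Phi_0\Big(\frac{\Delta_0}{\bar\mu}\Big)\Big].\tag{20}$$

Equation (1) is the weak-coupling limit. In the opposite limit $1/k_Fa_s\to+\infty$, the chemical potentials are negligible compared with the gap. Rescaling $x$ then shows that $F\propto-\sqrt t$ and $F_0\propto-\sqrt\delta$. The mass dependence of $T_c/\Delta_0$ changes from $2\sigma$ to $8\sigma^2/(1+2\sigma)$.

### 4. Equal Fermi Surfaces with Larger Mass Ratio

Let $r>\sqrt3/2$, and let $T_c$ still denote the solution of Eq. (18). At $D=0$, eliminating $\rho$ from Eq. (13) gives

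$$\frac{r^2}{\sin^2\phi}-\frac{k_F^4}{w^2\cos^2\phi}=1.$$

The left side decreases with $\phi$ on $(0,\pi/2)$. Hence $\phi\ge\pi/3$ exactly when $w\ge2\sqrt3\,k_F^2/\sqrt{4r^2-3}$. This holds for all frequencies once

$$T\ge T_*=\frac{4\sqrt3}{\pi}\,\frac{R}{R+1}\,\frac{\mu_b}{\sqrt{1-16\sigma^2}}.\tag{21}$$

In the normal state $\Gamma_1=\Gamma_2\equiv\Gamma$, and Eq. (16) becomes

$$\Gamma(q)=\alpha(T)+\frac{2m_am_bT}{3\pi}\,q^2\sum_{n\ge0}\frac{\cos(3\phi_n/2)}{\rho_n^{3/2}}+O(q^4).$$

The sums converge because $\rho_n$ grows linearly with $n$. For $T\ge T_*$, no term is positive and all terms with $n\ge1$ are negative.

Suppose $T_c\ge T_*$. Then $\Gamma(q)<0$ at $T=T_c$ for small $q\neq0$. By continuity, the normal state is already unstable to finite-momentum pairing above $T_c$. Since $T_c/\mu_b\to\infty$ as $1/k_Fa_s\to+\infty$, statement 1 fails at strong enough coupling for every $R>7+4\sqrt3$.

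Statement 2 fails as well. As $T/\mu_b\to\infty$, Eq. (13) gives $\phi_n\to\arcsin r$ and $\rho_n/2w_n\to1$, uniformly in $n$. The argument of the denominator in Eq. (14) tends to $\frac32\arcsin r$, which lies in $(\pi/2,3\pi/4)$. Every contribution to the quartic Landau coefficient is then negative. Even among uniform states, the gap would appear discontinuously above $T_c$. The threshold (2) is therefore sharp.

Low temperatures behave differently. Appendix B shows that there is a constant $t_0>0$, independent of all parameters, such that for $T\le t_0\mu_b$

$$\Gamma(q)>\Gamma(0)\ \text{ for all }q>0,\qquad \frac{\partial^2\Omega}{\partial(\Delta^2)^2}\Big|_{\Delta=q=0}>0.\tag{22}$$

For $a_s<0$, Eqs. (18) and (19) give $\pi/k_F|a_s|=\ln R+O(1)$ whenever $T_c/\mu_b$ lies in a fixed compact subset of $(0,\infty)$. This applies to $T_c=t_0\mu_b$, and to $T_c=T_*$ when $R\ge20$. As $T_c$ increases with the coupling, there are absolute constants $C_1,C_2>0$ such that:

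- If $R\le C_1e^{\pi/k_F|a_s|}$, only the uniform mode is critical at $T_c$, and its quartic coefficient is positive.
- If $R\ge C_2e^{\pi/k_F|a_s|}$, a finite-momentum instability preempts $T_c$.

The law $T_c/\Delta_0\propto R^{-1/2}$ implied by Eq. (1) thus cannot be extrapolated to $R\to\infty$ at any fixed coupling, however weak.

### 5. Mismatched Fermi Surfaces

Equation (7) does not require $\epsilon=0$. With $s=\epsilon/w$, the imaginary part of Eq. (6) is

$$rw=\frac\rho4\sin\phi+\frac{w^2}{\rho}\big[(1-s^2)\sin\phi+2s\cos\phi\big]+\frac{D\rho\sin\phi}{|K^2+q^2|^2}.\tag{23}$$

At $\phi=\pm\pi/3$ the square bracket equals $\pm(2/\sqrt3)\,U_\pm$, where $U_\pm=1-(\sqrt3s\mp1)^2/4$. Take $D>0$ and suppose that

$$r^2\le U_+,\qquad\sqrt3\,s\le1.\tag{24}$$

These conditions imply $U_-\ge0$. At $\phi=\pi/3$, the arithmetic–geometric mean inequality shows that the right side of Eq. (23) exceeds $w\sqrt{U_+}\ge rw$. At $\phi=-\pi/3$ the right side is negative. Neither value of $\phi$ is possible.

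The region (24) is convex in $(r,s)$ and contains the origin, where $\phi=0$. By continuity, $|\phi|<\pi/3$ throughout its part with $r\ge0$. For $r\le\sqrt3/2$ the region also contains $(r,0)$, so it suffices to impose Eq. (24) at the lowest frequency. By Eq. (10), statement 1 holds at every coupling whenever $\sigma\ge1/4$ and

$$-(4\sigma-1)\le\frac{\sqrt3\,(m_a\mu_a-m_b\mu_b)}{\pi T(m_a+m_b)}\le1.\tag{25}$$

For equal masses this reads $|\mu_a-\mu_b|/2\le\pi T/\sqrt3\approx1.81\,T$. Finite-momentum pairing begins at about $1.91\,T$ in the weak-coupling limit [15], so this coupling-independent bound is nearly optimal. As $\sigma\to1/4$, the range closes on the side of the larger heavy Fermi surface. This is consistent with the heavy-majority Lifshitz points of Ref. [8].

### 6. Conclusions

We have reduced each Matsubara term of the FF potential to one root of a cubic equation. The phase of this root controls the pair momentum, the order of the transition and the static fluctuations. For equal Fermi surfaces it gives the sharp threshold $\sigma=1/4$, expressed in the parameter of Eq. (1).

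The mixtures $^{40}$K–$^{161}$Dy, $^6$Li–$^{40}$K and $^6$Li–$^{53}$Cr lie below the critical mass ratio, while $^6$Li–$^{173}$Yb lies above it. The value $13.93$ is close to the Efimov threshold $13.6$ discussed in Ref. [4], but no three-body physics enters our derivation.

All results concern mean-field theory at fixed chemical potentials, where equal Fermi surfaces need not give equal densities at $T>0$. Corrections to mean-field theory are important at strong coupling and at large mass ratio [4,5]. Our minimization is global over uniform and FF states, while general static pair fields are controlled to second order. We have not excluded a first-order transition to a finite-amplitude superposition of several plane waves.

### Appendix A: The Amplitude Inequality

We prove Eq. (17) in units where $w_D=1$. Put $r'=rw$ and $c=\sqrt{1-r'^2}\in[\frac12,1]$. Since $\theta=1-w^2$ and $r^2\le3/4$, we have $\theta\le(4c^2-1)/3$.

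Equation (17) is affine in $\theta$ and true at $\theta=0$. It suffices to prove it at $\theta=(4c^2-1)/3$, where it reads

$$S\equiv4(1-c^2)\frac{\ell_K(y)}{\ell_K(0)}+(4c^2-1)Z<3,\qquad Z=\frac{\ell_{2p_+}(y)+\ell_{2p_-}(y)}{2\ell_K(0)}.$$

Equation (13) gives $\cos\phi\ge c$ and $\rho<2$. With $x=y^2/2$, Eq. (9) then yields

$$\frac{\ell_K(y)}{\ell_K(0)}\le\frac{1+x}{N},\qquad N=1+2cx+x^2.\tag{A1}$$

*Two bounds on $Z$.* We have $p_\pm^2=-k_F^2\mp ib_\pm$, with $b_\pm=1\mp r'$. Thus $b_++b_-=2$ and $b_+b_-=c^2$. Let $u_\pm=|\mathrm{Im}\,p_\pm|$. The identity $K(p_--p_+)=2i$ gives $\ell_K(0)=(u_++u_-)/2$.

For either sign, write $k_F^2=b\sinh t$, $Y=y^2/4b$ and $X=Y-\sinh t$. Then $u=e^{t/2}\sqrt{b/2}$ and

$$\ell_{2p}(y)=\frac{e^{-t/2}}{2\sqrt{2b}}\,\frac{\cosh t+Y}{1+X^2}.$$

First,

$$\cosh t+Y=e^t+X\le e^t(1+|X|)\le2\kappa\,e^t(1+X^2),\qquad\kappa=\frac{1+\sqrt2}4.$$

Hence $\ell_{2p}\le\kappa u/b$. Since $u$ increases with $b$, Chebyshev's sum inequality gives

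$$Z\le\kappa/c^2.\tag{A2}$$

Second, $\cosh t-1\le\frac t2\sinh t$ and $\sinh t\le Y+|X|\le(1+Y)(1+X^2)$. Therefore

$$\cosh t+Y\le(1+t/2)(1+Y)(1+X^2),$$

and so $\ell_{2p}\le(1+Y)/(2\sqrt{2b})$. We combine this with $u\ge\sqrt{b/2}$ and the identities

$$\sum_\pm b_\pm^{-1/2}=\frac1c\sum_\pm b_\pm^{1/2},\qquad\sum_\pm b_\pm^{-3/2}=\frac{2-c}{c^2}\sum_\pm b_\pm^{-1/2},$$

to obtain

$$Z\le\frac1{2c}\Big(1+\frac{2-c}{2c^2}\,x\Big).\tag{A3}$$

*The range $x\ge1/2$.* Here $(1+x)/N\le6/7$. By Eqs. (A1) and (A2),

$$S\le\frac{24}7+4\kappa-\Big(\frac{24c^2}{7}+\frac\kappa{c^2}\Big)\le\frac{24}7+4\kappa-2\sqrt{\frac{24\kappa}7}<2.97.$$

*The range $0<x\le1/2$.* Define

$$h=2c-1,\quad\beta_0=\tfrac72-2c-4c^2,\quad\beta_1=\frac{(2c+1)(2-c)}{4c^3},\quad\beta_2=\frac{2c+1}{2c}.$$

Equations (A1) and (A3) give

$$\begin{aligned}N(3-S)&\ge4(1-c^2)x(h+x)+N(\beta_2h^2-\beta_1hx)\\&=[4(1-c^2)-\beta_1h(2c+x)]x^2+(3-\beta_1)hx+\beta_2h^2(1+x^2).\end{aligned}$$

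We have $\beta_1h\le1$, because

$$4c^3(1-\beta_1h)=8c(c-\tfrac34)^2+(4c^2-\tfrac{11}2c+2)>0.$$

Consequently

$$N(3-S)\ge\beta_0x^2+(3-\beta_1)hx+\beta_2h^2(1+x^2).\tag{A4}$$

Suppose $c\ge2/3$. As $\beta_1$ decreases with $c$, we have $\beta_1\le21/8<3$. Also $\beta_2\ge3/2$ and $1+x^2\ge5x^2$. The right side of Eq. (A4) is then at least $x^2(26c^2-32c+11)$, which is positive.

Suppose $1/2\le c\le2/3$. Then $\beta_0>0$, $\beta_2\ge7/4$, and

$$\beta_1\le\frac{3}{2c^2}\le\min\{6,\,3+2\beta_0\}.$$

The first inequality is $(2c-1)(c+2)\ge0$. The bound by $3+2\beta_0$ compares a convex function with a concave one, and holds at both endpoints.

If $\beta_1\le3$, the right side of Eq. (A4) is clearly positive. Otherwise $(\beta_1-3)^2\le6\beta_0<4\beta_0\beta_2$, so the quadratic form in $(x,h)$ is positive definite. This proves Eq. (17).

### Appendix B: Low Temperatures at Any Mass Ratio

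We prove Eq. (22). Set $k_F=1$ and $D=0$, so that $p_\pm^2=-1\mp i(1\mp r)w$. The lowest frequency satisfies $w_0\le\pi T/\mu_b$, and we assume $w_0\le1$. All implied constants below are independent of $r$, $y$ and $w_0$.

Equations (12) and (13), with $K(p_--p_+)=2iw$, give

$$0\le\phi<\frac\pi2,\qquad\tan\phi\le w,\qquad\frac{w}{(1+4w^2)^{1/4}}\le|K|\le\min\{w,\sqrt{2w}\}.\tag{B1}$$

Since $|p_\pm|^2\ge(1\mp r)w$, we also have $|dK/dw|\le w^{-1/2}$.

*Momentum dependence.* By Eq. (16), it suffices to show that $\sum_n\mathrm{Re}\,J(K_n)>0$ for every $y>0$, where

$$J(K)=\frac1K-\frac{K}{K^2+y^2}=\frac{y^2}{K(K^2+y^2)}.$$

Let $\eta=y^2/(1+y^2)$. For $w\le1$, Eq. (B1) gives $|\arg J|\le3\pi/8$ and $|J|\ge\eta/w$. Thus

$$2w_0\sum_{w_n\le1}\mathrm{Re}\,J(K_n)\ge\eta\,\cos\frac{3\pi}8\,\ln\frac1{w_0}.\tag{B2}$$

For $w\ge1$, the inequality $|K^2+y^2|\ge(|K|^2+y^2)/\sqrt2$ gives $J=O(\eta w^{-1/2})$ and $dJ/dw=O(\eta w^{-3/2})$. At fixed $y$, moreover, $J$ decays as $w^{-3/2}$. Comparing the sum with an integral,

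$$2w_0\sum_{w_n>1}J(K_n)=\int_1^\infty J\,dw+O(\eta).$$

We now use $K$ as the integration variable. Solving Eq. (6) for $w$ gives

$$w(K)=K\sqrt{1+\sigma^2K^2}-\tfrac i2rK^2,$$

where the principal branch is selected by continuity from $w\to0$. Both $J$ and $w(K)$ are analytic for $0\le\arg K\le\pi/4$, $K\ne0$, and $w'(K)=O(1+|K|)$ there.

Deform the path to the arc of radius $|K(w=1)|$, followed by the positive real axis. The arc contributes $O(\eta)$, and the arc at infinity contributes nothing. On the real axis $J>0$ and $\mathrm{Re}\,w'(K)>0$. Hence $\mathrm{Re}\int_1^\infty J\,dw\ge-C\eta$ for an absolute constant $C$. The term (B2) dominates once $w_0$ is below an absolute constant.

*Quartic coefficient.* By Eq. (14), this coefficient is a positive multiple of

$$\sum_{n\ge0}\mathrm{Re}\,\frac1{K_n(K_n^4+4w_n^2)}.$$

The terms with $w_n\le1$ are positive, and the first is at least $\cos(3\pi/8)/(5w_0^3)$. For $w>1$ we use $K^4+4w^2=4p_+p_-K^2$, with $|p_+|\ge1$ and $|p_-|\ge\sqrt w$. These terms are $O(w_n^{-2})$ and sum to $O(1/w_0)$. The first term dominates for small $w_0$, which completes the proof of Eq. (22).
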